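\documentclass[11pt,twoside]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal path-by-path regularization by noise]{Optimal path-by-path regularization by noise for scalar conservation laws}
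\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of Sobolev regularity for scalar conservation laws driven by fractional Brownian motion, path by path, in every dimension and for every Hurst parameter $H$. For a sufficiently smooth flux with degeneracy of order $\nu$, quasi-solutions have every order of differentiability below $1/(\nu+2H)$. Entropy solutions have every order below $1/\nu$, provided the components of the flux degenerate at comparable rates, which is automatic for $\nu=1$. Both exponents are shown to be optimal. This improves the results of Chouk and Gess, under a weaker irregularity condition on the path.
\end{abstract}

\maketitle

\section{Introduction}

We study the spatial regularity of bounded solutions to
\begin{equation}\label{eq:scl}
\partial_tu+\sum_{i=1}^d\partial_{x_i}A^i(u)\circ\frac{dw^i_t}{dt}=0\quad\text{on }[0,T]\times\T^d.
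\end{equation}
Here $w\in C([0,T];\R^d)$ with $w_0=0$, $A\in C^2(\R;\R^d)$, and $a:=A'$ satisfies, for some $\nu\ge1$ and for $v,v'$ in bounded sets,
\begin{equation}\label{eq:nondeg}
|a^i(v)-a^i(v')|\ge c|v-v'|^\nu,\qquad i=1,\dots,d.
\end{equation}
We consider entropy solutions and also quasi-solutions, whose kinetic measure is finite but may change sign. To keep the introduction simple, we take $A$ smooth and, for the most part, $w=\beta^H$ a fractional Brownian motion with Hurst parameter $H\in(0,1)$.

Following the stochastic averaging lemmas of \cite{LPS12}, Gess and Souganidis \cite{GS17} showed that a Brownian flux improves regularity. For Burgers' equation they obtained $u\in L^1_tW^{\lambda,1}_x$ for $\lambda<\frac12$, whereas $\frac13$ is optimal for deterministic quasi-solutions \cite{DW03}. Chouk and Gess \cite{CG19} proved a path-by-path version for H\"older continuous paths which are $(\rho,\gamma)$-irregular in the sense of \cite{CG16}. For $w=\beta^H$ their main theorem gives
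\begin{equation}\label{eq:CG}
u\in L^1([0,T];W^{\lambda,1}(\T^d)),\qquad\forall\lambda<\frac1{(\nu\vee2H)(1+H)+H}.
\end{equation}
For the one-dimensional Burgers equation they reach $\frac1{1+2H}$ by a second method. Notions of irregularity have since been studied in depth \cite{GG24,RT22}, but we know of no improvement of \eqref{eq:CG} for $d\ge2$, and of no matching counterexample. For $d\ge2$ the range \eqref{eq:CG} is also the best we know of for entropy solutions. In one dimension much more is true for these, thanks to one-sided estimates of Oleinik type \cite{GG19,HKRS}.

Two questions remain. What is the optimal exponent for quasi-solutions? And how much does the entropy condition add in several dimensions? Scaling suggests the answers. A wave of height $\delta$ and wavelength $\ell$ breaks after a time $\tau$ with $\delta^\nu\tau^H=\ell$. Rebuilding it each time costs a kinetic measure of mass $\delta^2/\tau$, so a quasi-solution can afford $\tau=\delta^2$. An entropy solution should not be able to rebuild it at all, which leaves $\tau\sim1$.

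We confirm both predictions. Almost surely, every quasi-solution satisfies (Theorem \ref{thm:quasi})
\begin{equation}\label{eq:intro1}
u\in L^1([0,T];W^{\lambda,1}(\T^d)),\qquad\forall\lambda<\frac1{\nu+2H}.
\end{equation}
Suppose in addition that the components of the flux are comparable, in the sense that on bounded sets
\begin{equation}\label{eq:comp}
|a^i(v)-a^i(v')|\le C|a^j(v)-a^j(v')|,\qquad i,j=1,\dots,d.
\end{equation}
Then every entropy solution satisfies (Theorem \ref{thm:entropy})
\begin{equation}\label{eq:intro2}
u(t)\in W^{\lambda,1}(\T^d),\qquad\forall t>0,\ \lambda<\frac1\nu.
\end{equation}
Neither exponent can be increased (Theorem \ref{thm:sharp}). The null set depends neither on the flux nor on the solution.

For $\nu=1$, condition \eqref{eq:comp} always holds and $A\in C^2$ suffices. Under the hypotheses of \eqref{eq:CG}, the exponent for entropy solutions thus rises to $1$, for every $H$ and $d$. For Brownian motion it was $\frac12$. For Brownian motion and $A^i(u)=u^4$, the exponent $\frac15$ in \eqref{eq:CG} becomes $\frac14$ for quasi-solutions and $\frac13$ for entropy solutions.

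The only property of the path behind \eqref{eq:intro1} is a lower bound on its oscillation in each direction, a form of the H\"older roughness of \cite{HP13}. For smooth fluxes not even H\"older continuity is needed. The proof follows the correlation between two nearby level sets of $u$, in the spirit of the interaction estimate of \cite{GP13}, and compares it at two times. The mollifier is adapted to the flux on each short interval of velocities. Other decompositions in velocity were used in \cite{TT07,GL19}.

The proof of \eqref{eq:intro2} starts from the dissipation term in the kinetic proof of the $L^1$ contraction \cite{P98,LPS13}. Applied to $u$ and its translates, it shows that the kinetic measure is small at those velocities which $u$ takes nearby. The main new step, Proposition \ref{prop:key}, extends this to velocities which are merely close to such values. Large shocks are not controlled in this way, but it turns out that they need not be. An induction over the size of the increments of $u$ then improves any exponent below $\frac1\nu$.

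Some cases are left open. We do not know whether \eqref{eq:intro2} holds without \eqref{eq:comp} when $\nu>1$ and $d\ge2$; there we only have the exponent in \eqref{eq:intro1}. Both results use $a\in C^\nu$. For less regular fluxes we obtain an exponent between \eqref{eq:CG} and \eqref{eq:intro1}, which we do not claim to be optimal. Finally, $\frac1\nu$ is the analogue of the exponent conjectured by Lions, Perthame and Tadmor \cite{LPT94} for deterministic equations.\footnote{A proof was announced in arXiv:1810.05861. The recent work \cite{CHJ26} still refers to the statement as a conjecture.} We do not prove their conjecture, since a linear path is not rough when $d\ge2$. See, however, Remark \ref{rmk:det}.

\subsubsection*{Structure of the paper}
Section \ref{sec:main} contains the statements and the proof for quasi-solutions. Entropy solutions are treated in Section \ref{sec:entropy}, and the examples are constructed in Section \ref{sec:sharp}.

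\subsection*{Notation}
We let $\T^d=\R^d/\Z^d$, and $\hat g(n)$, $n\in2\pi\Z^d$, are the Fourier coefficients in $x$. The componentwise product of two vectors is $b\odot z$ and their inner product is $\ip bz$. We set $\Delta_hg=g(\cdot+h)-g$. Throughout, $\lambda\in(0,1)$ and
\[
\|g\|_{W^{\lambda,1}}=\|g\|_{L^1}+\int_{|h|\le1}\|\Delta_hg\|_{L^1}|h|^{-d-\lambda}\,dh.
\]
Recall that $\|\Delta_hg\|_{L^1}\lesssim|h|^\lambda\|g\|_{W^{\lambda,1}}$. For $k<\mu\le k+1$ with $k$ an integer, $a\in C^\mu$ means that $a$ has a $k$-th derivative which is locally $(\mu-k)$-H\"older continuous. For a closed interval $I$, $I_j$ is the concentric closed interval of length $(2j+1)|I|$. We write $U=\|u\|_{L^\infty}$. Constants, including those in $\lesssim$, may depend on $d,T,U,A,w$ and on the exponents, but not otherwise on $u$.

\section{Main results}\label{sec:main}

We use the kinetic formulation along characteristics from \cite{LPS13}. Let $f(t,x,v)=\one_{v<u(t,x)}$.

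\begin{defn}
A function $u\in L^\infty([0,T]\times\T^d)\cap C([0,T];L^1(\T^d))$ is a quasi-solution to \eqref{eq:scl} if there is a finite Radon measure $m$ on $[0,T]\times\T^d\times\R$ such that, for all $t$ and all $\psi\in C_c^\infty(\T^d\times\R)$,
\begin{equation}\label{eq:def}
\Big[\int f(r,x,v)\psi(x-a(v)\odot w_r,v)\,dx\,dv\Big]_{r=0}^{r=t}
=-\int_{[0,t]\times\T^d\times\R}\partial_v\big(\psi(x-a(v)\odot w_r,v)\big)\,dm.
\end{equation}
It is an entropy solution if $m\ge0$.
\end{defn}

This is the definition of \cite{CG19}, because $f$ differs from the usual kinetic function by $\one_{v<0}$, which does not contribute to \eqref{eq:def}. By approximation, $\psi\in C^1_c$ is allowed. Since $u$ is continuous in time, $m$ gives no mass to time slices.

\begin{defn}
Let $\theta>0$. The path $w$ is $\theta$-rough if there is $c>0$ such that $\osc_J\ip ew\ge c|J|^\theta$ for all unit vectors $e$ and all intervals $J\subset[0,T]$.
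\end{defn}

Recall that $w$ is $(\rho,\gamma)$-irregular if $|\int_Je^{i\ip\xi{w_r}}dr|\le C|J|^\gamma(1+|\xi|)^{-\rho}$ for all $\xi$ and $J$. Such a path is $\theta$-rough with $\theta=(1-\gamma)/\rho$, cf.\ \cite{GG24}. Indeed, if $R>\osc_J\ip ew$, the choice $\xi=e/R$ gives $|J|\cos1\le C|J|^\gamma R^\rho$.

\begin{thm}\label{thm:quasi}
Assume \eqref{eq:nondeg} and let $w$ be $\theta$-rough. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $a\in C^\mu$ for some $\mu>\nu+2\theta$, and $\displaystyle\lambda_*=\frac1{\nu+2\theta}$.
\item[(ii)] $a\in C^\mu$ for some $\mu\in[1,\nu]$, $w$ is $\eta$-H\"older continuous with $1+\eta>\theta$, and
\[
\lambda_*=\frac{1+\eta-\theta}{\nu(1+\eta)+(2-\mu)\theta}.
\]
\end{enumerate}
Then every quasi-solution satisfies, for all $\lambda<\lambda_*$,
\[
\int_0^T\|u(t)\|_{W^{\lambda,1}}\,dt\lesssim1+\|m\|_{TV}.
\]
\end{thm}

\begin{thm}\label{thm:entropy}
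Assume \eqref{eq:nondeg}, \eqref{eq:comp} and $a\in C^\nu$. Let $H\in(0,1)$ and let $w$ be $\eta$-H\"older continuous and $\theta$-rough for all $\eta<H<\theta$. Then for all $t\in(0,T]$ and $\lambda<\frac1\nu$ every entropy solution satisfies
\[
\|u(t)\|_{W^{\lambda,1}}\le C(t,\lambda,U,A,w).
\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $a^1$ be strictly monotone with $|a^1(v)-a^1(v_*)|\le C|v-v_*|^\nu$ near some point $v_*$.
\begin{enumerate}
\item[(i)] If $w$ is $\eta$-H\"older continuous, there is a quasi-solution with $u(t)\notin W^{\lambda,1}$ for all $t$ and all $\lambda>\frac1{\nu+2\eta}$.
\item[(ii)] For every continuous $w$ there is an entropy solution with $u(t)\notin W^{\lambda,1}$ for all $t$ and all $\lambda\in(\frac1\nu,1)$, and with a jump discontinuity at some positive time.
\end{enumerate}
\end{thm}

Almost surely, $\beta^H$ is $\eta$-H\"older continuous for all $\eta<H$, and for every $\rho<\frac1{2H}$ it is $(\rho,\gamma)$-irregular with some $\gamma>\frac12$ \cite[Theorem 1.4]{CG16}. It is therefore $\theta$-rough for all $\theta>H$. Roughness only has to be checked on short intervals, so it survives the addition of a path with H\"older exponent larger than $\theta$. We use Theorem \ref{thm:quasi}(ii) with $\mu=\nu$ and obtain:

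\begin{cor}\label{cor:fbm}
Let $\beta^H$ be a fractional Brownian motion in $\R^d$. On an event of probability one, the following holds for every $w=\beta^H+g$, with $g$ H\"older continuous of some order larger than $H$, and for every flux satisfying \eqref{eq:nondeg} and $a\in C^\nu$. All quasi-solutions satisfy \eqref{eq:intro1}. Under \eqref{eq:comp}, all entropy solutions satisfy \eqref{eq:intro2}. If $a^1$ is as in Theorem \ref{thm:sharp}, neither exponent can be increased.
\end{cor}

\begin{remark}
With $\theta=(1-\gamma)/\rho$, the exponent in the main theorem of \cite{CG19} is at most
\[
\frac{1+\eta-\theta}{(\nu\vee\rho^{-1})(1+\eta)+\theta}.
\]
Hence Theorem \ref{thm:quasi}(ii) with $\mu=1$, which asks only for $A\in C^2$, contains that range. The exponent is strictly larger if $\nu\rho<1$ or $\mu>1$. The exponent in (i) is strictly larger also when $\eta<\theta$. Our estimate involves $\|m\|_{TV}$, which is finite by definition, where that of \cite{CG19} involves $\|a'm\|_{TV}$.
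\end{remark}

\begin{remark}\label{rmk:det}
The proof of Theorem \ref{thm:quasi}(i) uses \eqref{eq:nondeg} and roughness only through their consequence
\begin{equation}\label{eq:joint}
\sup_{v,v'\in I}\ \sup_{r,r'\in J}\big|\ip e{(a(v)-a(v'))\odot(w_r-w_{r'})}\big|\ge c|I|^\nu|J|^\theta,\qquad|e|=1.
\end{equation}
For $w_t=(t,\dots,t)$, the non-degeneracy condition of \cite{LPT94} with exponent $\alpha$ implies \eqref{eq:joint} with $\nu=1/\alpha$ and $\theta=1$. Periodic deterministic quasi-solutions with smooth flux therefore lie in $L^1_tW^{\lambda,1}_x$ for all $\lambda<\frac\alpha{1+2\alpha}$, in any dimension. The exponent in \cite{LPT94} is $\frac\alpha{2+\alpha}$. For earlier improvements, notably in one dimension, see \cite{TT07,GP13,GL19}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:quasi}}

We fix a time $t$ and write $z_r=w_r-w_t$. Let $I$ be an interval of length $\delta\le1$ which meets $[-U,U]$. Choose a smooth $\varphi$ with $\one_I\le\varphi\le\one_{I_1}$ and $|\varphi'|\le2/\delta$, and set
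\[
\Phi(v,v')=\delta^{-1}\varphi(v)\varphi(v'-4\delta),\qquad b=b(v,v')=a(v')-a(v).
\]
On the support of $\Phi$ we have $v,v'\in I_5$, $v'-v\le7\delta$ and $I+2\delta\subset[v,v']$.

Let $\Sigma$ be a positive definite quadratic form and $\phi$ the Gaussian density on $\R^d$ with Fourier transform $e^{-\Sigma/2}$. Let $W\in C^1(\T^d;[0,1])$ satisfy $|\nabla W|\le W/L$. In this section only $W=1$, $L=\infty$ is needed. We define
\[
\cG_r(z)=\int\Phi(v,v')\phi(h)\,W(x-a(v)\odot z_r)\big(1-f(r,x,v)\big)f(r,x+h+b\odot z,v')\,dx\,dh\,dv\,dv'.
\]

\begin{lem}\label{lem:transport}
Let $s\ge t$ and $\Lambda\ge1$. Assume that for all $n\in\R^d$, $v\in I_5$ and $r\in[t,s]$,
\begin{equation}\label{eq:adapted}
\delta^2\ip n{a'(v)\odot z_r}^2\le\Lambda^2\Sigma(n)\le L^2|n|^2.
\end{equation}
Then
\[
|\cG_t(-z_s)-\cG_s(0)|+|\cG_s(z_s)-\cG_t(0)|\lesssim\frac\Lambda\delta\int_{[t,s]\times\T^d\times I_5}W(x-a(v)\odot z_r)\,d|m|.
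\]
\end{lem}

\begin{proof}
Let $\tilde f_r(x,v)=f(r,x+a(v)\odot z_r,v)$ and $D_r=\partial_v-\ip{a'(v)\odot z_r}{\nabla_x}$. By \eqref{eq:def}, for $\psi\in C_c^1$ the function $r\mapsto\int\tilde f_r\psi$ is continuous and of bounded variation, with
\[
d\int\tilde f_r\psi=-\int(D_r\psi)(x-a(v)\odot z_r,v)\,m(dr,dx,dv).
\]
For $z\in\{0,-z_s\}$ we have, with $\phi$ periodized,
\[
\cG_r(z+z_r)=\int\big(1-\tilde f_r(x,v)\big)\tilde f_r(x',v')\,\Psi,\qquad\Psi=\Phi(v,v')W(x)\phi(x'-x-b\odot z).
\]
The two differences in the statement are the increments of this function over $[t,s]$. We apply the product rule, which extends from tensor products to $\Psi\in C^1_c$ by approximation. It produces two terms, in which $D_r$ acts on $(x,v)$ or on $(x',v')$.

The derivative of $\Phi$ has integral $\lesssim1/\delta$ in the other velocity. The derivative of $W$ is at most $W/\delta$, since $\delta|a'\odot z_r|\le L$. The derivative of $\phi$ is $\pm\ip p{\nabla\phi}$ with $p=a'\odot(z+z_r)$. By \eqref{eq:adapted}, the linear function $\delta\ip p{\nabla\log\phi}$ has variance at most $4\Lambda^2$ under $\phi$, and $\Sigma\le L^2|\cdot|^2$. Hence
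\[
\int\big(\phi+\delta|\ip p{\nabla\phi}|\big)(h)\,e^{|h|/L}\,dh\lesssim\Lambda.
\]
Moreover $W(x)\le e^{|x-x'|/L}W(x')$ and $|b\odot z|\le7L$. In both terms, the integral of $|D_r\Psi|$ over the other pair of variables is therefore $\lesssim\Lambda\delta^{-1}W\one_{I_5}$.
\end{proof}

\begin{lem}\label{lem:two}
Assume \eqref{eq:adapted} with $L=\infty$. Then
\begin{multline*}
\sum_ne^{-\Sigma(n)/2}\iint\Phi\,\big(1-\cos\ip n{b\odot z_s}\big)|\hat f(t,n,v)|^2\,dv\,dv'\\
\lesssim\delta\,|\{u(t)\in I_6\}|+\frac\Lambda\delta|m|([t,s]\times\T^d\times I_6).
\end{multline*}
\end{lem}

\begin{proof}
Take $W=1$, and define $\cG^0_r$ like $\cG_r$ with $f(r,\cdot,v')$ replaced by $f(r,\cdot,v)$. Then $|\cG_r-\cG_r^0|\lesssim\delta|\{u(r)\in I_5\}|$. By Parseval's identity,
\[
\cG^0_r(z)-\cG_r^0(0)=\sum_ne^{-\Sigma(n)/2}\iint\Phi\,\big(1-\cos\ip n{b\odot z}\big)|\hat f(r,n,v)|^2\ge0.
\]
Add these identities for $(r,z)=(t,-z_s)$ and $(r,z)=(s,z_s)$, and use Lemma \ref{lem:transport}. It remains to note that
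\[
|\{u(s)\in I_5\}|\le|\{u(t)\in I_6\}|+C\delta^{-2}|m|([t,s]\times\T^d\times I_6).
\]
This follows from \eqref{eq:def} with $\psi=\zeta'(v)$, where $\one_{I_5}\le\zeta\le\one_{I_6}$ and $|\zeta''|\lesssim\delta^{-2}$.
\end{proof}

The times $s$ and the forms $\Sigma$ will be selected by a standard determinant-doubling argument.

\begin{lem}\label{lem:greedy}
Let $(q_s)_{s\in[t,t']}$ be a continuous family of non-negative quadratic forms on $\R^d$ with $q_t=0$ and $q_s(n)\lesssim|n|^2$, and let $0<\epsilon\le\frac12$. There are $N\lesssim\log(1/\epsilon)$ times $t<s_1<\dots<s_N\le s_{N+1}:=t'$ such that the forms $\Sigma_k=\epsilon^2|\cdot|^2+\sum_{j\le k}q_{s_j}$ satisfy
\begin{equation}\label{eq:dom}
q_s\le\Sigma_k\qquad\text{for }s\in[t,s_{k+1}],\ 0\le k\le N.
\end{equation}
Moreover, for all $c_0>0$ and $n\in\R^d$,
\begin{equation}\label{eq:cover}
\sum_{1\le k\le N:\ \Sigma_{k-1}(n)\le c_0}q_{s_k}(n)\ge\min\big(c_0,\sup_sq_s(n)\big)-\epsilon^2|n|^2.
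\end{equation}
\end{lem}

\begin{proof}
Given $\Sigma_k$, let $s_{k+1}$ be the first time at which $\max_{n\ne0}q_s(n)/\Sigma_k(n)=1$, and stop if there is none. Each step at least doubles the determinant. After $N$ steps we have $2^N\epsilon^{2d}\le\det\Sigma_N\le(1+CN)^d$, which bounds $N$. The sum in \eqref{eq:cover} equals $\Sigma_k(n)-\Sigma_0(n)$, where $k$ is the first index with $\Sigma_k(n)>c_0$, or $k=N$ if there is none.
\end{proof}

\begin{lem}\label{lem:markov}
Assume \eqref{eq:nondeg} and $a\in C^\mu$ with $1\le\mu\le\nu$. For intervals $I'\subset I''$ in a fixed bounded set,
\[
|I'|\sup_{I''}|(a^i)'|\lesssim\Big(\frac{|I''|}{|I'|}\Big)^{\mu-1}|I'|^{\mu-\nu}\osc_{I'}a^i.
\]
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $a^i$ of degree $\lceil\mu\rceil-1$ at a point of $I'$, and let $X=\osc_{I'}a^i+|I'|^\mu$. Then $\osc_{I'}P\lesssim X$, so for $j\ge1$ the $j$-th coefficient of $P$ is $\lesssim X|I'|^{-j}$. On $I''$ we have $|(a^i-P)'|\lesssim|I''|^{\mu-1}$. Hence $|I'|\sup_{I''}|(a^i)'|\lesssim(|I''|/|I'|)^{\mu-1}X$. Finally, $X\lesssim|I'|^{\mu-\nu}\osc_{I'}a^i$ by \eqref{eq:nondeg}.
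\end{proof}

\subsubsection{Reduction to one dyadic block}
Let $\mathcal S_\ell=\{n:\frac1{2\ell}<|n|\le\frac1\ell\}$ and
\[
E(\ell,t)=\sum_{n\in\mathcal S_\ell}\int_{-U}^U|\hat f(t,n,v)|^2\,dv\le2U.
\]
Since $f$ takes only the values $0$ and $1$,
\[
\|\Delta_hu(t)\|_{L^1}=\int\|\Delta_hf(t,\cdot,v)\|_{L^2}^2\,dv\le\sum_{\ell\le1\text{ dyadic}}\min(4,|h|^2\ell^{-2})E(\ell,t).
\]
It is thus enough to show, for small $\ell$ and $\delta=\ell^{\lambda_*}$, that
\begin{equation}\label{eq:block}
\int_0^TE(\ell,t)\,dt\lesssim\log^2(1/\ell)\,\delta\,(1+\|m\|_{TV}).
\end{equation}
In both cases we define $\tau$ by $\ell=\delta^\nu\tau^\theta$. We will have $\tau\le\delta$, so the times $t>T-\tau$ can be ignored. We fix $t\le T-\tau$ and cover $[-U,U]$ by adjacent intervals $I$ of length $\delta$.

\subsubsection{Estimate for smooth fluxes}
In case (i) we have $\tau=\delta^2$ and $\delta^\mu/\ell\to0$ at a polynomial rate. Write the Taylor polynomial of $a$ at a point $v_0\in I$ as $P(v_0+\delta y)=a(v_0)+\sum_{1\le j<\mu}\mathbf c_jy^j$. Then $|a-P|+\delta|a'-P'|\lesssim\delta^\mu$ on $I_5$. For $s\in[t,t+\tau]$ set
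\[
q_s(n)=\sum_j\ip n{\mathbf c_j\odot z_s}^2.
\]
Let $n\in\mathcal S_\ell$. By \eqref{eq:joint}, $\sup_sq_s(n)\ge c_1$ for a constant $c_1>0$. The phase $\ip n{b\odot z_s}$ equals $\ip n{(P(v')-P(v))\odot z_s}+O(\delta^\mu/\ell)$. If $q_s(n)\le c_0$ with $c_0$ a small constant, it is at most $1$ in modulus on the support of $\Phi$. All norms on polynomials of bounded degree modulo constants are equivalent, so in this case
\begin{equation}\label{eq:phase}
\int\Phi(v,v')\big(1-\cos\ip n{b\odot z_s}\big)\,dv'\ge c\,q_s(n)-C(\delta^\mu/\ell)^2,\qquad v\in I.
\end{equation}
Apply Lemma \ref{lem:greedy} with $\epsilon^2=\frac12\min(c_0,c_1)\ell^2$. Since $q_{s_k}\le\Sigma_{k-1}$, the bounds \eqref{eq:cover} and \eqref{eq:phase} give, for small $\ell$,
\[
\sum_{k=1}^Ne^{-\Sigma_{k-1}(n)/2}\int\Phi(v,v')\big(1-\cos\ip n{b\odot z_{s_k}}\big)\,dv'\gtrsim1,\qquad n\in\mathcal S_\ell,\ v\in I.
\]
On the other hand, for $r\in[t,s_k]$, $v\in I_5$ and all $n\in\R^d$,
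\[
\delta^2\ip n{a'(v)\odot z_r}^2\lesssim q_r(n)+\delta^{2\mu}|n|^2\lesssim\Sigma_{k-1}(n).
\]
So Lemma \ref{lem:two} applies with $s=s_k$, $\Sigma=\Sigma_{k-1}$ and $\Lambda\lesssim1$. Summing over $k$ and $I$ yields
\[
E(\ell,t)\lesssim\log(1/\ell)\big(\delta+\delta^{-1}|m|([t,t+\tau]\times\T^d\times\R)\big).
\]
We integrate in $t$ and obtain \eqref{eq:block}.

\subsubsection{Estimate for H\"older continuous paths}
In case (ii) we have $\tau^{1+\eta-\theta}=\delta^{2+\nu-\mu}$. Necessarily $\eta\le\theta$, so $\tau\le\delta^2$. Let $\bar b^i=\osc_{I+2\delta}a^i\gtrsim\delta^\nu$. Each $a^i$ is monotone by \eqref{eq:nondeg}, so $|b^i|\ge\bar b^i$ on the support of $\Phi$. For $n\in\mathcal S_\ell$ we have $\tau^{-\theta}\lesssim|\bar b\odot n|\lesssim1/\ell$. Hence $\tau_j^\theta|\bar b\odot n|\sim1$ for one of the numbers $\tau_j=2^{-j}\tau$, $0\le j\lesssim\log(1/\ell)$.

Fix $j$ and let $\Sigma(n)=\tau_j^{2\theta}|\bar b\odot n|^2$. Apply Lemma \ref{lem:greedy} on $[t,t+\tau_j]$ to $q_s(\xi)=\ip\xi{z_s}^2$ with $\epsilon=\ell^2$. If $n\in\mathcal S_\ell$ and $\Sigma(n)\sim1$, then $\xi=b\odot n$ satisfies $|\xi|\lesssim1/\ell$ and, by roughness, $\sup_sq_s(\xi)\gtrsim1$. Thus \eqref{eq:cover} with $c_0=1$ gives
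\[
\sum_k\big(1-\cos\ip n{b\odot z_{s_k}}\big)\gtrsim1.
\]
By Lemma \ref{lem:markov}, \eqref{eq:adapted} holds on $[t,t+\tau_j]$ with $\Lambda=C\delta^{\mu-\nu}\tau_j^{\eta-\theta}$. We sum Lemma \ref{lem:two} over $k$, $I$ and $j$, and integrate in $t$:
\[
\int_0^{T-\tau}E(\ell,t)\,dt\lesssim\log(1/\ell)\sum_j\big(\delta+\delta^{\mu-\nu-1}\tau_j^{1+\eta-\theta}\|m\|_{TV}\big).
\]
This is \eqref{eq:block}, and Theorem \ref{thm:quasi} is proved. \qed

\section{Entropy solutions}\label{sec:entropy}

Let $u$ be an entropy solution and set
\[
\omega(\ell,t)=\sup_{|h|\le\ell}\|\Delta_hu(t)\|_{L^1}.
\]
The $L^1$ distance between two entropy solutions is non-increasing in time (\cite{LPS13}; see \cite{GS17,CG19} for the torus). Hence $\omega(\ell,\cdot)$ is non-increasing. Testing \eqref{eq:def} with $\psi(v)$ shows that the $v$-marginal of $m$ has derivative $\int(f(T)-f(0))\,dx$. Since $m$ is finite and non-negative, it is supported in $\{|v|\le U\}$ and $\|m\|_{TV}\le4U^2$. All velocities below lie in $V=[-U-9,U+9]$.

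\subsection{The dissipation between translates}

Let $0<\ell\le\frac14$ and $0<L\le1$. Let $\Gamma_L$ be the periodization of the probability density $cL^{-d}\exp(-\sqrt{1+|x/L|^2})$. It is smooth and even, and $|\nabla\Gamma_L|\le\Gamma_L/L$. We set
\[
f_L=\Gamma_L*_xf,\qquad P(r,v)=\int f_L(1-f_L)(r,x,v)\,dx.
\]
Since $\nabla f_L=\nabla\Gamma_L*f=-\nabla\Gamma_L*(1-f)$, we have $|\nabla f_L|\le2f_L(1-f_L)/L$. Moreover,
\begin{equation}\label{eq:P}
\int P(r,v)\,dv=\frac12\iint\Gamma_L(h)\Gamma_L(h')\|\Delta_{h-h'}u(r)\|_{L^1}\,dh\,dh'\lesssim\omega(L,r).
\end{equation}

To justify the chain rule we also mollify in $v$, with a standard mollifier $\varrho_\ve$. The limit $\ve\to0$ is taken with all other parameters fixed, and $o(1)$ refers to it. With
\[
\Xi=(1-2\ell)\,\Gamma_L(x-y+a(v')\odot w_r)\,\varrho_\ve(v-v')
\]
we define, as functions of $(r,x,v)$,
\[
F=\ell+\int\Xi\,f(r,y,v')\,dy\,dv',\qquad R=\int\Xi\big|_{v'=u(r,y)}\,dy,\qquad M=\int\Xi\,m(dr,dy,dv'),
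\]
and $g=F(1-F)$. Here $M\ge0$ is a measure in $r$, whose density with respect to the time marginal of $m$ is smooth in $(x,v)$. We have $R\ge0$, $\ell\le F\le1-\ell$, and
\begin{equation}\label{eq:harnack}
|\nabla_xF|\le2g/L,\qquad|\nabla_xM|\le M/L.
\end{equation}
Let $D=\partial_v-\ip{a'(v)\odot w_r}{\nabla_x}$. Since $a'$ is uniformly continuous on bounded sets, $\partial_{v'}\Xi=-D\Xi+o(1)\Xi$ uniformly. We use this in \eqref{eq:def} and in the identity $R=\int f\,\partial_{v'}\Xi$. We find that $F$ is continuous and of bounded variation in $r$, with
\begin{equation}\label{eq:F}
dF=DM+o(1)M,\qquad DF=-R+o(1),
\end{equation}
uniformly on $[0,T]\times\T^d\times V$. Finally, for every $r$,
\begin{equation}\label{eq:conv}
F(r,x,v)\to\ell+(1-2\ell)f_L(r,x+a(v)\odot w_r,v)\quad\text{in }L^1(\T^d\times V).
\end{equation}
By \eqref{eq:P} this gives
\begin{equation}\label{eq:g}
\lim_{\ve\to0}\int_{\T^d\times V}g(r)\lesssim\omega(L,r)+\ell.
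\end{equation}

The next lemma is a variant of the computation in \cite{P98,LPS13}.

\begin{lem}\label{lem:diss}
For every $t_0\in[0,T)$,
\[
\limsup_{\ve\to0}\int_{[t_0,T]\times\T^d\times V}\frac{RM}g\lesssim\log(1/\ell)\big(\omega(L,t_0)+\ell\big).
\]
\end{lem}

\begin{proof}
Let $\mathsf h(p)=-p\log p-(1-p)\log(1-p)$. Then $\mathsf h''(F)=-1/g$ and $0\le\mathsf h(F)\lesssim\log(1/\ell)\,g$. The vector field $D$ is divergence free and $M$ vanishes near the ends of $V$. By \eqref{eq:F},
\[
d\int\mathsf h(F)=-\int\mathsf h''(F)\,DF\,M+o(1)\int M=-\int\frac{RM}g+o(1)\int M.
\]
Integrate over $[t_0,T]$ and use \eqref{eq:g}.
\end{proof}

\subsection{Estimate for the kinetic measure}

Lemma \ref{lem:diss} gives no information where $R$ vanishes, that is, at the velocities which $u$ jumps over. The next result separates two situations for an interval $Q$ of velocities. Near a given point, either $u$ rarely takes values close to $Q$, or the kinetic measure is small on all of $Q$. The weight $W$ marks the points of the second kind.

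\begin{prop}\label{prop:key}
Let $\ell$ be small, $B,L\in[\ell,1]$ and $0<\kappa\le\log^{-2}(1/\ell)$. Cover $[-U,U]$ by adjacent intervals $Q$ of length $B$. For each $Q$ let $\tau_Q\in(0,\tau_*]$ be such that
\begin{equation}\label{eq:slow}
B\,\sup_{Q_3}|a'|\sup_{|r-r'|\le\tau_Q}|w_r-w_{r'}|\le\kappa L.
\end{equation}
With $z_r=w_r-w_t$, set
\[
Z_Q(t)=\inf_W\Big\{B\int(1-W)\one_{u(t)\in Q_1}\,dx+\frac1B\int_{[t,t+\tau_Q]\times\T^d\times Q_1}W(x-a(v)\odot z_r)\,dm\Big\},
\]
where the infimum is over all $W=\Gamma_L*\one_\Omega$ with $\Omega\subset\T^d$ a Borel set. Then, for $0\le t_0<T-\tau_*$,
\[
\sum_Q\int_{t_0}^{T-\tau_*}Z_Q(t)\,dt\lesssim\log(1/\ell)\Big(\kappa+\frac{\tau_*}\kappa\Big)\big(\omega(L,t_0)+\ell\big)+B\tau_*+\ell.
\]
\end{prop}

The infimum can be restricted to a countable family of sets, so $Z_Q$ is measurable.

\begin{proof}
Fix $Q$ and $t$, and let $J=[t,t+\tau_Q]$. A tilde denotes evaluation at $(r,x-a(v)\odot w_t,v)$. Then $\partial_v\tilde F=\widetilde{DF}+\ip{a'(v)\odot z_r}{\nabla_x\tilde F}$, and likewise for $M$. By \eqref{eq:harnack}, \eqref{eq:F}, \eqref{eq:slow} and $g\ge\ell/2$, we have on $J\times\T^d\times Q_3$, for small $\ve$,
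\begin{equation}\label{eq:1d}
|d\tilde F-\partial_v\tilde M|\le\frac{3\kappa}B\tilde M,\qquad|\partial_v\tilde F+\tilde R|\le\frac{3\kappa}B\tilde g.
\end{equation}
From now on $x$ is a parameter. Let $S(y)=(1+e^{-y})^{-1}$, and let $Y(p)=\log\frac p{1-p}$ be its inverse. Note that $|S''|\le S'$ and $S'(Y(p))=p(1-p)$. By \eqref{eq:1d}, the function $\tilde Y=Y(\tilde F)$ is almost decreasing in $v$:
\begin{equation}\label{eq:almost}
\partial_v\tilde Y\le3\kappa/B.
\end{equation}

\emph{Step 1: An approximation of $(p-q)_+$.} Let $\kappa_1=200\kappa$ and $y_*=2\log(1/\ell)$. For $y_0\in\{y_*,4y_*\}$ and $p,q\in(0,1)$ set
\[
\cB(p,q)=\int_\R S\Big(\frac{Y(p)-y}{\kappa_1}-y_0\Big)S\Big(\frac{y-Y(q)}{\kappa_1}-y_0\Big)S'(y)\,dy,\qquad X=\frac{Y(p)-Y(q)}{\kappa_1}-2y_0.
\]
Since $\ell$ is small, $\kappa_1\le\frac14$ and $\kappa_1y_0\le1$. We claim that
\begin{gather}
0\le\cB_p\lesssim\min(1,e^{X/2}),\qquad\cB_p\gtrsim1\ \text{ if }X\ge0,\qquad|\cB_{pp}|\le\frac{2\cB_p}{\kappa_1p(1-p)},\label{eq:B1}\\
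0\le\cB\le e^X,\qquad|\cB-(p-q)_+|\lesssim\kappa y_*\big(p(1-p)+q(1-q)\big).\label{eq:B2}
\end{gather}
The bound on $\cB_{pp}$ follows by differentiating under the integral. The substitution $y=Y(p)-\kappa_1(y_0+\xi)$ gives
\[
\cB_p=\int S'(\xi)\,S(X-\xi)\,\frac{S'(Y(p)-\kappa_1(y_0+\xi))}{S'(Y(p))}\,d\xi.
\]
The quotient lies between $e^{-1-|\xi|/4}$ and $e^{1+|\xi|/4}$. Together with $S'(\xi)\le e^{-|\xi|}$ and $S(y)\le\min(1,e^{y/2})$, this proves the rest of \eqref{eq:B1}. The bound $\cB\le e^X$ follows from $S(y)\le e^y$. For the last bound, note that $(p-q)_+=\int\one_{y<Y(p)}\one_{y>Y(q)}S'(y)\,dy$. By the same substitution, replacing the first factor in $\cB$ by $\one_{y<Y(p)}$ costs at most
\[
\kappa_1p(1-p)\int|S(\xi)-\one_{\xi>-y_0}|\,e^{1+\kappa_1|\xi|}\,d\xi\lesssim\kappa_1y_0\,p(1-p).
\]
The second factor is treated in the same way. Since $\cB(p,q)=\cB(1-q,1-p)$, the bounds \eqref{eq:B1} also hold with $\cB_p,\cB_{pp},p$ replaced by $-\cB_q,\cB_{qq},q$.

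\emph{Step 2: Two almost decreasing functionals.} For $j\in\{2,3\}$ write $Q_j=[v_1,v_2]$ and
\[
\cE_j(r,x)=\frac1{B^3}\iint_{v_1<v<v'<v_2}(v-v_1)(v_2-v')\,\cB\big(\tilde F(r,x,v),\tilde F(r,x,v')\big)\,dv\,dv'.
\]
We take $y_0=4y_*$ for $j=2$ and $y_0=y_*$ for $j=3$. The differential of $\cE_j$ in $r$ involves $\cB_p\,d\tilde F(v)+\cB_q\,d\tilde F(v')$. For fixed $v'$, integration by parts gives
\begin{align*}
\int_{v_1}^{v'}(v-v_1)\cB_p\,\partial_v\tilde M\,dv={}&(v'-v_1)\,\cB_p\big(\tilde F(v'),\tilde F(v')\big)\tilde M(v')\\
&-\int_{v_1}^{v'}\cB_p\tilde M\,dv-\int_{v_1}^{v'}(v-v_1)\cB_{pp}\,\partial_v\tilde F\,\tilde M\,dv.
\end{align*}
On the diagonal $X=-2y_0$, so the first term is $\lesssim B\ell^2\tilde M(v')$. By \eqref{eq:1d}, \eqref{eq:B1} and $v-v_1\le7B$, the last integrand is bounded in modulus by
\[
\frac{CB}\kappa\frac{\tilde R\tilde M}{\tilde g}+\frac{42\kappa}{\kappa_1}\cB_p\tilde M.
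\]
Replacing $\partial_v\tilde M$ by $d\tilde F$ changes the integrand on the left by at most $21\kappa\cB_p\tilde M$. Since $42\kappa/\kappa_1+21\kappa\le\frac12$, half of the term $-\int\cB_p\tilde M$ remains. The part containing $\cB_q$ is symmetric. Using $\ell^2/B\le\ell$, we arrive at
\begin{equation}\label{eq:mono}
d\cE_j+\frac1{2B^3}\iint_{v_1<v<v'<v_2}\Big((v_2-v')\cB_p\tilde M(v)+(v-v_1)|\cB_q|\tilde M(v')\Big)\,dv\,dv'\le d\cR,
\end{equation}
where
\[
\cR(r,x)=C\int_{[t,r]\times Q_3}\Big(\frac{\tilde R}{\kappa\tilde g}+\ell\Big)\tilde M.
\]
In particular $\cE_j-\cR$ is non-increasing on $J$. Its total decrease is
\[
\cD_j(x)=\cE_j(t,x)-\cE_j(t+\tau_Q,x)+\cR(t+\tau_Q,x)\ge0.
\]

Next we compare $\cE_j$ with a linear functional. For $v<v'$ in $Q_3$, \eqref{eq:almost} gives $\tilde F(v')-\tilde F(v)\le C\kappa\tilde g(v)$. In \eqref{eq:B2} we may therefore replace $(p-q)_+$ by $p-q$ for these arguments. This yields
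\begin{equation}\label{eq:linear}
\cE_j=\int\zeta_j'(v)\tilde F\,dv+O\Big(\kappa y_*\int_{Q_3}\tilde g\,dv\Big),\qquad\zeta_j(v)=\frac{(v-v_1)_+^2(v_2-v)_+^2}{4B^3}.
\end{equation}
Note that $B\one_{Q_1}\le\zeta_j\lesssim B\one_{Q_3}$.

\emph{Step 3: The choice of the weight.} Let $\Omega$ be the closed set of those $x$ for which
\begin{equation}\label{eq:thick}
\tilde Y(r,x,\min Q_2)-\tilde Y(r,x,\max Q_2)\ge6\kappa_1y_*
\end{equation}
holds for all $r\in J$, and let $W=\Gamma_L*\one_\Omega$.

Let $x\in\Omega$, $r\in J$ and $v\in Q_2$. Then $\tilde Y$ drops by at least $3\kappa_1y_*$ between $v$ and $\max Q_2$, or between $\min Q_2$ and $v$. Consider \eqref{eq:mono} with $j=3$. In the first case, \eqref{eq:almost} gives $X\ge0$, and thus $\cB_p\gtrsim1$, for all pairs $(v,v')$ with $v'\in[\max Q_2,\max Q_3]$. In the second case $|\cB_q|\gtrsim1$ for all pairs $(v'',v)$ with $v''\in[\min Q_3,\min Q_2]$. Hence $B^{-1}\int_{J\times Q_2}\tilde M\lesssim\cD_3(x)$. We integrate over $\Omega$ and recall the definition of $M$. For small $\ve$ we obtain
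\begin{equation}\label{eq:good}
\frac1B\int_{J\times\T^d\times Q_1}W(x-a(v)\odot z_r)\,dm\lesssim\int_{\T^d}\cD_3\,dx.
\end{equation}

Now let $x\notin\Omega$, so that \eqref{eq:thick} fails at some $r\in J$. At this time, \eqref{eq:almost} gives $\tilde Y(v)-\tilde Y(v')\le7\kappa_1y_*$ for all $v<v'$ in $Q_2$. With $y_0=4y_*$ this means $X\le-y_*$, so $\cE_2(r,x)\lesssim B\ell^2$ by \eqref{eq:B2}. As $\cE_2-\cR$ is non-increasing,
\[
\cE_2(t,x)\le\cD_2(x)+CB\ell^2.
\]
By \eqref{eq:conv}, $\int\zeta_2'\tilde F(t)\,dv\to(1-2\ell)\Gamma_L*\zeta_2(u(t))$ in $L^1(\T^d)$. Integrating \eqref{eq:linear} over the complement of $\Omega$ therefore gives
\begin{equation}\label{eq:bad}
B\int(1-W)\one_{u(t)\in Q_1}\,dx\lesssim\int_{\T^d}\cD_2\,dx+\kappa y_*\int_{\T^d\times Q_3}g(t)+B\ell^2+o(1).
\end{equation}

\emph{Step 4: Summation.} The shifts in $x$ disappear after integration over $\T^d$. Set $\mathcal H_Q(r)=\int(\zeta_2+\zeta_3)(u(r,x))\,dx$. By \eqref{eq:good}, \eqref{eq:bad}, \eqref{eq:linear} and \eqref{eq:conv},
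\begin{align*}
Z_Q(t)\le{}&C_1\big(\mathcal H_Q(t)-\mathcal H_Q(t+\tau_Q)\big)+C\kappa y_*\int_{\T^d\times Q_3}\big(g(t)+g(t+\tau_Q)\big)\\
&+C\int_{J\times\T^d\times Q_3}\Big(\frac R{\kappa g}+\ell\Big)M+CB\ell^2+o(1).
\end{align*}
Here $C_1\lesssim1$ does not depend on $t$ or $Q$, and the term $o(1)$ is bounded and tends to zero for each $t$. We integrate over $t\in[t_0,T-\tau_*]$, sum over $Q$, and let $\ve\to0$. The first term telescopes and contributes at most
\[
C_1\int_{t_0}^{t_0+\tau_*}\sum_Q\mathcal H_Q(t)\,dt\lesssim B\tau_*.
\]
The second contributes $\lesssim\kappa y_*(\omega(L,t_0)+\ell)$, by \eqref{eq:g} and the monotonicity of $\omega$. In the third, the integration in $t$ produces a factor of at most $\tau_*$, and Lemma \ref{lem:diss} applies. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}

Call $\sigma\in(0,\frac1\nu)$ admissible if for every $t>0$ we have $\omega(\ell,t)\le C_t\ell^\sigma$ for all $\ell\le1$, where $C_t$ depends on $u$ only through $U$. Small exponents are admissible by Theorem \ref{thm:quasi}(ii) and the monotonicity of $\omega$. Let $\sigma$ be admissible and set
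\[
\alpha=\frac12\Big(\frac1\nu-\sigma\Big),\qquad n_0=\frac{\nu+5}{1-\sigma},\qquad\sigma'=\sigma+\frac{\sigma\alpha}{2n_0+3}.
\]
We will show that $\sigma'$ is admissible. The gain $\sigma'-\sigma$ is continuous and positive on $(0,\frac1\nu)$, so the iterates converge to $\frac1\nu$ and the theorem follows.

\subsubsection{Choice of the parameters}
Fix $0<t_0<t_1<T$, on which constants may now depend, and let $\ell$ be small. We write $X\lessapprox X'$ if $X\le C_\epsilon\ell^{-\epsilon}X'$ for every $\epsilon>0$. Set
\[
K=\big\lceil\ell^{-\alpha/(2n_0+2)}\big\rceil,\qquad L=K^{n_0}\ell,\qquad\kappa=K^{\nu+1-n_0}.
\]
We estimate the truncated moduli
\[
\omega_B(t)=\sup_{|h|\le\ell}\int\min\big(|\Delta_hu(t,x)|,B\big)\,dx.
\]
The claim is that, whenever $B\le1$ and $\delta:=B/K\ge\ell^{\sigma+\alpha}$,
\begin{equation}\label{eq:step}
\int_{t_0}^{t_1}\omega_B(t)\,dt\lessapprox\int_{t_0}^{t_1}\omega_\delta(t)\,dt+K^{-\sigma}\ell^\sigma.
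\end{equation}

Take the intervals $Q$ of Proposition \ref{prop:key} and divide each into $K$ intervals $I$ of length $\delta$. Let
\[
b_I=\osc_Ia^1,\qquad\tau_I=(\ell/b_I)^{1/H},\qquad\tau_Q=\max_{I\subset Q}\tau_I.
\]
Since $\delta^\nu\lesssim b_I\lesssim1$ and $1-\nu(\sigma+\alpha)=\nu\alpha$, we have
\[
\ell^{1/H}\lesssim\tau_I\le\tau_*:=C\ell\delta^{-\nu}\lesssim\ell^\alpha.
\]
In particular $t_1+\tau_*\le T$. Let $\Phi$ and $b$ be associated with $I\subset Q$ as in Section \ref{sec:main}. Lemma \ref{lem:markov} with $\mu=\nu$ and \eqref{eq:comp} give
\begin{equation}\label{eq:iso}
|b^i(v,v')|\sim b_I\ \text{ on }\operatorname{supp}\Phi,\qquad\delta\sup_{I_5}|a'|\lesssim b_I,\qquad B\sup_{Q_3}|a'|\lesssim K^\nu b_I.
\end{equation}
This is the only use of \eqref{eq:comp}. Since $\eta$ and $\theta$ can be taken arbitrarily close to $H$, we have for every interval $J$ of length $\tau_I$ and every unit vector $e$
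\begin{equation}\label{eq:window}
\ell\lessapprox b_I\osc_J\ip ew\lessapprox\ell.
\end{equation}
By \eqref{eq:iso} and \eqref{eq:window}, the left hand side of \eqref{eq:slow} is $\lessapprox K^\nu\ell$. As $\kappa L=K^{\nu+1}\ell$, Proposition \ref{prop:key} applies. We have $\omega(L,t_0)+\ell\lesssim L^\sigma$ and
\[
K^3\kappa L^\sigma=K^{-1}\ell^\sigma,\qquad K^3\Big(\frac{\tau_*}\kappa L^\sigma+B\tau_*+\ell\Big)\lesssim K^{2n_0+1}\ell^{\sigma+\alpha}\lesssim K^{-1}\ell^\sigma.
\]
Here we used $B\tau_*=CK\ell\delta^{1-\nu}\lesssim K\ell^{\sigma+\alpha}$. Therefore
\begin{equation}\label{eq:Zsmall}
K^3\sum_Q\int_{t_0}^{t_1}Z_Q(t)\,dt\lessapprox K^{-1}\ell^\sigma.
\end{equation}

\subsubsection{Reduction to increments along the path}
Fix $t\in[t_0,t_1]$, $|h|\le\ell$, and for each $Q$ a weight $W_Q=\Gamma_L*\one_{\Omega_Q}$. We omit the argument $t$ of $u$ and $f$. Since $\min(|\Delta_hu|,B)=\int_{|v-u|\le B}|\Delta_hf|\,dv$, we have
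\begin{equation}\label{eq:split}
\int\min(|\Delta_hu|,B)\,dx\le\sum_Q\Big(B\int(1-W_Q)\one_{u\in Q_1}\,dx+\sum_{I\subset Q}\iint\Phi\,\cN_v(h)\,dv\,dv'\Big),
\end{equation}
where $\cN_v(h)=\int W_Q|\Delta_hf(\cdot,v)|\,dx$. From $|\nabla W_Q|\le W_Q/L$ we get
\begin{equation}\label{eq:subadd}
\cN_v(h_1+h_2)\le\cN_v(h_1)+e^{|h_1|/L}\cN_v(h_2),\qquad\cN_v(-h_1)\le e^{|h_1|/L}\cN_v(h_1).
\end{equation}

Apply Lemma \ref{lem:greedy} on $[t,T]$ to $q_s(\xi)=\ip\xi{z_s}^2$ with $\epsilon=\ell^2$. The resulting $N\lessapprox1$ times $s_k$ do not depend on $I$. Let $N_I$ be the number of those with $s_k\le t+\tau_I$. We identify $\Sigma_k$ with a matrix and set $|z|_k^2=\ip z{\Sigma_k^{-1}z}$. By \eqref{eq:dom}, $|z_{s_k}|_{k-1}\le1$. Any $z=\Sigma_k\xi$ splits as
\[
z=\Sigma_{k-1}\xi+\ip\xi{z_{s_k}}z_{s_k},\qquad|z|_k^2=|\Sigma_{k-1}\xi|_{k-1}^2+\ip\xi{z_{s_k}}^2.
\]
Rounding the coefficient, we find an integer $j_k$ with $|j_k|\le|z|_k+1$ and $|z-j_kz_{s_k}|_{k-1}\le|z|_k+1$.

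Given $(v,v')\in\operatorname{supp}\Phi$, define $z$ by $h=-b\odot z$. Then $|z|\lesssim\ell/b_I$ by \eqref{eq:iso}, and $|z|_{N_I}\lessapprox1$ by \eqref{eq:dom} and \eqref{eq:window}. We round successively for $k=N_I,\dots,1$ and obtain
\[
h=\sum_{k\le N_I}j_ke_k+h_0,\qquad e_k=-b\odot z_{s_k},\qquad|j_k|\lessapprox1,\quad|e_k|\lessapprox\ell,\quad|h_0|\lessapprox\ell^2.
\]
For small $\ell$ we have $|h_0|\le\ell/K$ and $\sum|j_k||e_k|\le L$. Hence \eqref{eq:subadd} gives
\begin{equation}\label{eq:chain}
\cN_v(h)\lessapprox p_1(v)+\sum_{k\le N_I}\cN_v(e_k),\qquad p_1(v):=\sup_{|h'|\le\ell/K}\|\Delta_{h'}f(\cdot,v)\|_{L^1}.
\end{equation}

We will also need
\[
p_2(v):=\sup_{|h'|\le\ell}\|\Delta_{h'}\pi(u-v)\|_{L^1},\qquad\pi(y)=\one_{y>0}\Big(1-\frac y{14\delta}\Big)_+.
\]
For any $G\in L^1$ one has
\[
\sup_{|h'|\le r}\|\Delta_{h'}G\|_{L^1}\lesssim r^{-d}\int_{|h''|\le r}\|\Delta_{h''}G\|_{L^1}\,dh''.
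\]
To see this, average $\|\Delta_{h'}G\|\le\|\Delta_{h''}G\|+\|\Delta_{h'-h''}G\|$ over $|h''-h'/2|\le r/2$. Since $\int|\pi(y-v)-\pi(y'-v)|\,dv\lesssim\min(|y-y'|,\delta)$, it follows that
\begin{equation}\label{eq:p12}
\int p_1\,dv\lesssim\omega(\ell/K,t),\qquad\int p_2\,dv\lesssim\omega_\delta(t).
\end{equation}

\subsubsection{Estimate for the increments along the path}
Let $e=e_k$ with $k\le N_I$. We have $|\Delta_ef|=2(1-f)f(\cdot+e)-\Delta_ef$, and
\[
\Big|\int W_Q\,\Delta_ef(\cdot,v)\,dx\Big|\le\|\Delta_ef_L(\cdot,v)\|_{L^1}\le\frac{2|e|}LP(t,v).
\]
For any $h'$, the value $u(x+e+h')$ lies above $v'$, or in $(v,v']$, or is at most $v$. Accordingly,
\begin{align*}
\big(1-f(x,v)\big)f(x+e,v)\le{}&\big(1-f(x,v)\big)f(x+e+h',v')\\
&+2|\Delta_{e+h'}\pi(u-v)(x)|+|\Delta_{h'}f(x+e,v)|.
\end{align*}
We average over $h'$ with the Gaussian $\phi$ belonging to $\Sigma(n)=(\ell/K)^2|n|^2$. Since $|e|\lessapprox\ell$ and $L^1$ norms of increments are subadditive, we get, with $W=W_Q$ in the definition of $\cG$,
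\begin{equation}\label{eq:along}
\iint\Phi\,\cN_v(e_k)\,dv\,dv'\lessapprox\cG_t(-z_{s_k})+\int_{I_1}\Big(p_1(v)+p_2(v)+\frac\ell LP(t,v)\Big)\,dv.
\end{equation}
By \eqref{eq:iso} and \eqref{eq:window}, condition \eqref{eq:adapted} holds on $[t,t+\tau_I]$ with $\Lambda=K^2$. Moreover $(1-f(s,x,v))f(s,x+h',v')\le|\Delta_{h'}f(s,x,v)|$ for $v<v'$. Hence Lemma \ref{lem:transport} gives
\begin{equation}\label{eq:G}
\begin{aligned}
\cG_t(-z_{s_k})\lesssim{}&\int\phi(h')\int_{I_1}\|\Delta_{h'}f(s_k,\cdot,v)\|_{L^1}\,dv\,dh'\\
&+\frac{K^3}B\int_{[t,t+\tau_Q]\times\T^d\times I_5}W_Q(x-a(v)\odot z_r)\,dm.
\end{aligned}
\end{equation}
As $s_k$ does not depend on $I$, the sum of the first terms over all $I$ is $\lesssim\omega(\ell/K,s_k)\le\omega(\ell/K,t_0)$. For $I\subset Q$, the intervals $I_5$ lie in $Q_1$ and have bounded overlap.

\subsubsection{Conclusion}
We insert \eqref{eq:chain}, \eqref{eq:along} and \eqref{eq:G} into \eqref{eq:split}, and use \eqref{eq:P} and \eqref{eq:p12}. Taking the infimum over the weights and the supremum over $h$ yields
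\[
\omega_B(t)\lessapprox\omega_\delta(t)+\omega(\ell/K,t_0)+\frac\ell L\omega(L,t_0)+K^3\sum_QZ_Q(t).
\]
Since $\sigma$ is admissible, the second and third terms are $\lesssim K^{-\sigma}\ell^\sigma$. Together with \eqref{eq:Zsmall}, this proves \eqref{eq:step}.

Let $j_0$ be the largest integer with $K^{-j_0}\ge\ell^{\sigma+\alpha}$. Then $j_0\le(2n_0+2)/\alpha$, a bound independent of $\ell$. We may thus chain \eqref{eq:step} for $B=1,K^{-1},\dots,K^{1-j_0}$. At one end, $\omega(\ell,t)\le(2U+1)\omega_1(t)$. At the other,
\[
\omega_{K^{-j_0}}(t)\le K^{-j_0}\le K\ell^{\sigma+\alpha}\lesssim K^{-1}\ell^\sigma.
\]
By the monotonicity of $\omega$ we conclude that
\[
(t_1-t_0)\,\omega(\ell,t_1)\le\int_{t_0}^{t_1}\omega(\ell,t)\,dt\lessapprox K^{-\sigma}\ell^\sigma\le\ell^{\sigma+\sigma\alpha/(2n_0+2)}.
\]
Since $t_1>0$ was arbitrary, $\sigma'$ is admissible. Theorem \ref{thm:entropy} is proved. \qed

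\section{Optimality}\label{sec:sharp}

As in the deterministic examples of \cite{DW03,CJ13}, we place wave trains of decreasing height side by side. A new difficulty is that a jump which persists along a path of infinite variation produces an infinite kinetic measure. We therefore let the jumps open into fans, and close them only at running extrema of $w$. Reflected paths of this kind also appear in \cite{GG19,HKRS}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The solutions depend on $x_1$ only, so we may take $d=1$. We translate $v$, pass to the variable $x-a(v_*)w_t$, and change the signs of $a$ and $w$ if necessary. We may then assume that $v_*=0$, that $a$ is increasing, and that $0\le a(v)\le Cv^\nu$ for small $v\ge0$.

\emph{Step 1: One wave.} For small $\delta>0$ and $v\in[0,\delta]$ let
\[
\bar a=\frac1\delta\int_0^\delta a(v')\,dv',\qquad\mathcal A(v)=\int_0^v(a(v')-\bar a)\,dv'.
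\]
Then $\mathcal A(0)=\mathcal A(\delta)=0$ and $|\mathcal A|\lesssim\delta^{1+\nu}$. Let $y^-\le w\le y^+$ be continuous functions of bounded variation such that $dy^\pm$ is carried by $\{y^\pm=w\}$. Set
\[
X^\pm(t,v)=\bar aw_t+(a(v)-\bar a)(w_t-y_t^\pm),
\]
and choose $\ell$ such that $|X^\pm-\bar aw|\le\ell/4$. In the variable $v$, $X^-$ is non-decreasing and $X^+$ is non-increasing. We can thus define $u$, with values in $[0,\delta]$, by
\[
u(t,x)=\sup\big\{v\in(0,\delta):X^-(t,v)<x<\ell+X^+(t,v)\big\},\qquad\sup\emptyset=0.
\]
It equals $\delta$ on $\bar aw_t+(\frac\ell4,\frac{3\ell}4)$ and vanishes outside $\bar aw_t+(-\frac\ell4,\frac{5\ell}4)$. Up to a constant, the integral on the left of \eqref{eq:def} at time $t$ is
\[
\int_0^\delta\int_{-\mathcal A'(v)y_t^-}^{\ell-\mathcal A'(v)y^+_t}\psi(x,v)\,dx\,dv.
\]
Since $y^\pm=w$ on the support of $dy^\pm$, its differential in $t$ is
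\[
\int_0^\delta\mathcal A'(v)\Big(\psi(\bar aw_t-a(v)w_t,v)\,dy^-_t-\psi(\ell+\bar aw_t-a(v)w_t,v)\,dy_t^+\Big)\,dv.
\]
After an integration by parts in $v$, we see that \eqref{eq:def} holds with
\[
m=\one_{[0,\delta]}(v)\mathcal A(v)\,dv\,\big(\boldsymbol\delta_{\bar aw_t}(dx)\,dy^-_t-\boldsymbol\delta_{\ell+\bar aw_t}(dx)\,dy_t^+\big),
\]
where $\boldsymbol\delta$ is the Dirac mass. In particular, $\|m\|_{TV}\lesssim\delta^{2+\nu}(\operatorname{Var}y^-+\operatorname{Var}y^+)$.

\emph{Step 2: The choice of $y^\pm$.} Let $\delta=2^{-k}$. For (i), divide $[0,T]$ into $\delta^{-2}$ equal intervals $[t_j,t_{j+1}]$ and set on each of them
\[
y^-_t=\max\Big(\min_{[t_j,t]}w,\ \min_{[t,t_{j+1}]}w\Big),\qquad y_t^+=\min\Big(\max_{[t_j,t]}w,\ \max_{[t,t_{j+1}]}w\Big).
\]
The function $y^-$ decreases from $w_{t_j}$ to the minimum of $w$ and then increases to $w_{t_{j+1}}$. It moves only when it touches $w$. The function $y^+$ behaves symmetrically. Hence $|w-y^\pm|\lesssim\delta^{2\eta}$ and $\operatorname{Var}y^\pm\lesssim\delta^{2\eta-2}$. We can take $\ell=\ell_k=C\delta^{\nu+2\eta}$, and then $\|m\|_{TV}\lesssim\ell_k$.

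For (ii), take the constants $y^-=\min_{[0,T]}w$ and $y^+=\max_{[0,T]}w$, and $\ell_k=C\delta^\nu$. Then $m=0$. The wave has a jump whenever $w_t\in\{y^-,y^+\}$, which happens at some positive time.

\emph{Step 3: Superposition.} For $k\ge k_0$ with $k_0$ large, choose disjoint arcs of $\T$ of length $k^{-2}$. In the middle third of the $k$-th arc, place $\sim k^{-2}/\ell_k$ translates of the $k$-th wave with spacing $4\ell_k$. They all move by $\bar aw_t=O(2^{-k\nu})$, so they stay disjoint and remain in their arc. The sum $u$ of all waves is bounded and continuous in time with values in $L^1$. It satisfies \eqref{eq:def} with $\|m\|_{TV}\lesssim\sum k^{-2}$ in case (i), and with $m=0$ in case (ii). For all $t$ and $k$,
\[
\|\Delta_{2\ell_k}u(t)\|_{L^1}\gtrsim k^{-2}2^{-k}.
\]
If $u(t)\in W^{\lambda,1}$, the left hand side is $O(\ell_k^\lambda)$. This forces $\lambda\le\frac1{\nu+2\eta}$ in case (i) and $\lambda\le\frac1\nu$ in case (ii).
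\end{proof}

\end{document}
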